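\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Pf}{\mathcal P_{\mathrm{fin}}}
\newcommand{\Pfze}{\mathcal P_{\mathrm{fin},0}}
\numberwithin{equation}{section}

\begin{document}

\title[Atoms of given cardinality]{On the density of atoms of given cardinality \\ in power monoids of numerical monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a numerical monoid. Bienvenu and Geroldinger showed that all but an exponentially small proportion of the subsets of $S\cap[0,N]$ containing $0$ are atoms of the restricted power monoid $\Pfze(S)$. We determine for which $k$ almost all such sets of cardinality $k$ are atoms. There is a sharp threshold at $N-k=(\log 2)^2N/(\log N-2\log\log N+\tau_0+o(1))$, where $\tau_0=\log\log 4+(\log 2)^2/2$. Moreover, we find the rates of decay on both sides of the threshold, and we show that the largest atoms omit $\Theta(\log N)$ elements.
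\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Whether a set of integers is a sumset is an old question of additive number theory. Power monoids, whose arithmetic was first studied by Fan and Tringali \cite{FT}, place it within factorization theory (see \cite{Tr} for a survey). Let $S\subset\N_0$ be a numerical monoid. Under set addition, the finite nonempty subsets of $S$ form the power monoid $\Pf(S)$, and those containing $0$ form the restricted power monoid $\Pfze(S)$. Let $\Dec(N)$ be the family of all sets $B+C\subset[0,N]$ with $B,C\subset\N_0$ and $|B|,|C|\ge2$. The summands of a set $A$ with $0\in A$ are subsets of $A$. Thus a set $\{0\}\ne A\in\Pfze(S)$ with $\max A\le N$ is an atom if and only if $A\notin\Dec(N)$.

Wirsing \cite{Wi} proved that almost no infinite subset of $\N$ is a sumset, and Shitov \cite{Sh} proved the finite analogue. Bienvenu and Geroldinger obtained an exponential rate \cite[Section 6]{BG}.

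\begin{theorem}[{\bf Bienvenu \& Geroldinger}]\label{BG}
We have $|\Dec(N)|\le 2^N\exp(-\Omega(N))$. In particular, the atoms have density one in $\Pfze(S)$.
\end{theorem}

This gives information only on sets whose cardinality is not far from $N/2$. Following a suggestion of Geroldinger and Tringali, Aggarwal, Gotti, and Lu \cite{AGL} began to count the atoms of $\Pfze(\N_0)$ by cardinality. They gave bounds and asymptotic results, and showed that the resulting sequence is almost unimodal. We set
\[
\delta_S(N,k)=\frac{\#\{A\in\Pfze(S)\colon \max A\le N,\ |A|=k,\ A\text{ is an atom}\}}{\#\{A\in\Pfze(S)\colon \max A\le N,\ |A|=k\}}\,.
\]
In the present paper, we find the range of $k$ in which the atoms have density one. Logarithms are natural.

\begin{theorem}\label{threshold}
Let $S$ be a numerical monoid, let $\tau$ be a real number, and set
\[
k_\tau=N-\frac{(\log2)^2N}{\log N-2\log\log N+\tau}\,,\qquad \tau_0=\log\log4+\frac{(\log2)^2}{2}=0.5668\ldots
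\]
\begin{enumerate}
\item If $\tau<\tau_0$, then $\delta_S(N,k)\to1$ as $N\to\infty$, uniformly for $2\le k\le k_\tau$.
\item If $\tau>\tau_0$, then $\delta_S(N,k)\to0$ as $N\to\infty$, uniformly for $k_\tau\le k\le|S\cap[0,N]|$.
\end{enumerate}
\end{theorem}

This follows from a quantitative result. For $q\in(0,1)$, we define
\begin{equation}\label{mu}
\rho(q)=\frac12\exp\Big(-(\log2)^2\Big(\frac1q-\frac12\Big)\Big),\qquad \mu(q)=N\rho(q),\qquad \mu_0=\frac{(\log N)^2}{4\log2}\,.
\end{equation}

\begin{theorem}\label{main}
Let $S$ be a numerical monoid and $\varepsilon\in(0,1/2)$. Let $k=k(N)$, let $m=|S\cap[0,N]|-k\ge0$ be the number of omitted elements, and set $\delta=\delta_S(N,k)$. The following statements hold as $N\to\infty$.
\begin{enumerate}
\item If $3\le k\le N/3$, then $1-\delta=e^{O(k)}(k/N)^{\lceil k/2\rceil-1}$.
\item If $\varepsilon N\le k\le(1-\varepsilon)N$, then $1-\delta=\exp(-\Theta(N))$.
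\item If $0<m=o(N)$ and $\mu(m/N)\ge(1+\varepsilon)\mu_0$, then
\[
1-\delta=\exp\big(-(1+o(1))(\mu(m/N)-\mu_0)\big).
\]
\item If $m>0$ and $\mu(m/N)\le(1-\varepsilon)\mu_0$, then $\delta\le\exp(-\Omega(\log^2(N/m)))$. If, in addition, $m\ge7\log N$, then
\[
\delta=\exp\big(-\Theta(\log^2(N/m))\big).
\]
\item If $m\le\frac12\log N$ and $N$ is large, then $\delta=0$.
\end{enumerate}
\end{theorem}

Related questions have been studied modulo a prime $N$. Alon, Granville, and Ubis \cite{AGU} counted sumsets. Gyarmati, Konyagin, and S\'ark\"ozy \cite{GKS} showed that every set omitting at most a small constant times $N/\log N$ residues is a sumset, while some set omitting $O(N\log\log N/\sqrt{\log N})$ residues is not. Intervals behave differently: by the last two items of Theorem \ref{main}, the largest atoms omit only $\Theta(\log N)$ elements.

The quantities in \eqref{mu} have the following meaning. Let $A\subset[0,N]$ be a random set of density $1-q$. For the best choice of a set $B$, about $\mu(q)$ elements of $A$ are expected to lie in no translate of $B$ inside $A$. The endpoints of the interval restrict the gaps of a summand $B$ and leave about $e^{\mu_0}$ candidates. The threshold is the point where $e^{\mu_0}e^{-\mu(q)}=1$.

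Section \ref{sec2} contains the probabilistic background, and Section \ref{sec3} treats small sets. In Section \ref{sec4}, we bound the probability of being a sumset from above; the key step is Proposition \ref{cluster}. In Section \ref{sec5}, we prove the matching lower bound by the second moment method. In Section \ref{sec6}, we construct large atoms and derive Theorems \ref{threshold} and \ref{main}.

\section{Background on random sets}\label{sec2}

For real $a,b$, we write $[a,b]=\{x\in\Z\colon a\le x\le b\}$. Asymptotic notation refers to $N\to\infty$, and estimates are claimed for large $N$ only. Implied constants may depend on $S$ and on fixed parameters $\varepsilon,\eta$. A {\it Sidon set} is a set in which each nonzero difference occurs at most once. By the greedy algorithm, any $L$ consecutive integers contain a Sidon set of cardinality $\lfloor L^{1/3}\rfloor$.

\smallskip\noindent
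{\bf Random sets.} Let $p=p(N)\in(0,1)$ and $q=1-p$. Let $X\subset\Z$ contain each integer independently with probability $p$. The elements of $\Z\setminus X$ are called {\it holes}, and a set is {\it hit} if it contains a hole. We use three known inequalities, valid for all product measures.

\begin{lemma}\label{tools}
Let $(E_i)$ be a finite family of events, where $E_i$ is determined by $X\cap Y_i$ for a finite set $Y_i$.
\begin{enumerate}
\item {\rm(Harris)} If all $E_i$ are increasing, or all are decreasing, then $\Pp(\bigcap E_i)\ge\prod\Pp(E_i)$.
\item {\rm(Finner)} If every integer lies in at most $R$ of the $Y_i$, where $R\ge1$, then $\Pp(\bigcap E_i)\le\prod\Pp(E_i)^{1/R}$.
\item {\rm(Suen, Janson)} Write $i\sim j$ if $i\ne j$ and $Y_i\cap Y_j\ne\emptyset$, and let $\vartheta=\max_i\sum_{j\sim i}\Pp(E_j)$. Then
\[
\Pp(\text{no $E_i$ occurs})\le\exp\Big(-\sum_i\Pp(E_i)+e^{2\vartheta}\sum_{\{i,j\}\colon i\sim j}\Pp(E_i\cap E_j)\Big).
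\]
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite{Ha}, \cite{Fi}, and \cite[Theorem 2]{Ja}.
\end{proof}

\begin{lemma}\label{cond}
Let $(P_i)_{i\in I}$ and $(Q_j)_{j\in J}$ be finite families of finite subsets of $\Z$. Let $Y=\bigcup_jQ_j$, and let $\deg(z)$ be the number of $i\in I$ with $z\in P_i$. Let $\Lambda,R\ge1$ and $w>0$. Suppose that every integer lies in at most $R$ of the $Q_j$, and that
\[
1-p^{|P_i\setminus Y|}\ge\frac1\Lambda\quad\text{for all }i\in I,\qquad \frac qp\sum_{z\in Q_j}\Lambda^{\deg(z)}\le w\quad\text{for all }j\in J.
\]
Then $\Pp(\text{all $Q_j$ are hit}\mid\text{all $P_i$ are hit})\le(1-e^{-w})^{|J|/R}$.
\end{lemma}

\begin{proof}
For $T\subset Y$, let $\psi(T)$ be the probability that all $P_i$ are hit, given that $T$ is the set of holes in $Y$. This is the probability that $P_i\setminus Y$ is hit whenever $P_i\cap T=\emptyset$. Harris' inequality gives $\psi(T)\ge\Lambda^{-\deg(z)}\psi(T\cup\{z\})$ for $z\in Y\setminus T$. Set $w_z=(q/p)\Lambda^{\deg(z)}$. Given that all $P_i$ are hit, and given the holes in $Y\setminus\{z\}$, the point $z$ is therefore a hole with probability at most $w_z/(1+w_z)$.

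Revealing the points of $Y$ one at a time, we can couple the conditioned set of holes in $Y$ with a superset that contains each $z$ independently with probability $w_z/(1+w_z)$. This superset avoids $Q_j$ with probability $\prod_{z\in Q_j}(1+w_z)^{-1}\ge e^{-w}$. Now we apply Finner's inequality.
\end{proof}

\smallskip\noindent
{\bf Uncovered points.} Let $B\subset\Z$ have cardinality $s\ge2$. We set
\[
D_b=(B-b)\setminus\{0\}\quad\text{for }b\in B,\qquad\text{and}\qquad\pi=1-p^{s-1}.
\]
For $x\in\Z$, let $F_x=F_x(B)$ be the event that $x+D_b$ is hit for every $b\in B$. In this case no translate of $B$ through $x$ is contained in $X$. The event $F_x$ is independent of whether $x\in X$. By Harris' inequality,
\begin{equation}\label{harris}
\Pp(F_x)=\Pp(F_0)\ge\pi^s.
\end{equation}
If $B$ is a Sidon set, then the $D_b$ are pairwise disjoint, and equality holds. The minimization of $\pi^s$ is the computation familiar from the analysis of Bloom filters \cite{Bl}. In Sections \ref{sec2}--\ref{sec5}, we abbreviate $\rho=\rho(q)$ and $\mu=\mu(q)$.

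\begin{lemma}\label{opt}
Suppose that $q\to0$, and let $s=s(N)\ge2$.
\begin{enumerate}
\item We have $\pi^s\ge(1-o(1))\rho$. If $s=\lceil\log2/\log(1/p)\rceil$, then $\pi^s\sim\rho$.
\item If $\pi^s\le q^{-12}\rho$, then $qs\to\log2$, whence $\pi\to1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\log(1/p)$, $u=\lambda(s-1)$, and $\phi(u)=-u\log(1-e^{-u})$. Since $1/\lambda=1/q-1/2+O(q)$, we have $\rho\sim\frac12\exp(-(\log2)^2/\lambda)$. Furthermore,
\[
\log(\pi^s)=-\frac{s}{s-1}\cdot\frac{\phi(u)}{\lambda}=-\frac{\phi(u)}\lambda+\log(1-e^{-u}).
\]
The function $\phi$ tends to $0$ at $0$ and at $\infty$, and it attains its maximum $(\log2)^2$ only at $u=\log2$. Indeed, $\phi=\log v\log(1-v)$ with $v=e^{-u}$. This is symmetric about $v=1/2$, and its derivative has the sign of $(1-v)\log(1-v)-v\log v$, which is strictly concave for $0<v<1/2$ and vanishes at both ends.

Passing to a subsequence, we may suppose that $u$ has a finite or infinite limit. If the limit is not $\log2$, then the first expression gives $\pi^s\ge e^{\Omega(1/q)}\rho$ (note that $s\to\infty$ unless $u\to0$). If it is $\log2$, then the second expression gives $\pi^s\ge(1-o(1))\rho$, with asymptotic equality when $u=\log2+O(\lambda)$.
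\end{proof}

\section{On sumsets of small cardinality}\label{sec3}

In this section, we show that at least about half of the elements of a sumset are determined by the preceding ones.

\begin{proposition}\label{small}
Let $3\le k\le N/3$ and $h=\lfloor k/2\rfloor$. The number of sets $A\in\Pfze(S)\cap\Dec(N)$ with $|A|=k$ is $e^{O(k)}(N/k)^h$.
\end{proposition}

\begin{proof}
Let $A=B+C=\{0=a_1<\dots<a_k\}$, where $B^*=B\setminus\{0\}$ and $C^*=C\setminus\{0\}$ are nonempty. The set $I=A\setminus(\{0\}\cup(B^*+C^*))$ is contained in $B^*\cup C^*$, whence
\[
|I|\le|B^*|+|C^*|\le|B^*+C^*|+1=k-|I|.
\]
Thus $|I|\le h$. We record $I$ and, for each $i\in[1,k]$, whether $a_i\in B$ and whether $a_i\in C$. This determines $A$, because $a_{i+1}$ is the smallest element exceeding $a_i$ of
\[
I\cup\big((B\cap[0,a_i])+(C\cap[0,a_i])\big).
\]
Hence there are at most $4^k(eN/h)^h$ sets $A$.

Conversely, choose an integer $b$ with $N/4<b\le N/2$ and a set $C\subset S\cap[0,N/4]$ with $0\in C$ and $|C|=h$. Let $A=\{0,b\}+C$ if $k$ is even, and $A=\{0,b\}+(C\cup\{b\})$ if $k$ is odd. Then $|A|=k$, and $A$ determines $b$ and $C$. This yields at least $(N/5)(N/(5h))^{h-1}$ sets.
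\end{proof}

\section{Upper bounds for the density of sumsets}\label{sec4}

Throughout this section, $A=X\cap[0,N]$. We write $B\mid A$ if $A=B+C$ for some $C\subset\N_0$.

\begin{theorem}\label{upper}~
\begin{enumerate}
\item If $\varepsilon\le p\le1-\varepsilon$, then $\Pp(A\in\Dec(N))\le\exp(-\Omega(N))$.
\item If $q\to0$ and $\mu\ge\mu_0$, then $\Pp(A\in\Dec(N))\le\exp(-\mu+\mu_0+o(\mu))$.
\end{enumerate}
\end{theorem}

We begin with two lemmas, which suffice for the first item. They separate large and small summands, as is done for $p=1/2$ in \cite{BG}.

\begin{lemma}\label{large}
Suppose that $\kappa=\min(p,q)\ge1/(10\log N)$, and let $s_0=\lceil100\kappa^{-2}\rceil$. The probability that $A=B+C$ for some $B,C\subset\N_0$ with $|B|,|C|\ge s_0$ is at most $\exp(-\Omega(\kappa^6N))$.
\end{lemma}

\begin{proof}
Let $\alpha=\kappa^2/100$. There are at most $(3/\alpha)^{2\alpha N}\le e^{\kappa N/2}$ pairs $B,C\subset[0,N]$ with $|B|,|C|\le\alpha N$, and $A$ equals any given set with probability at most $e^{-\kappa N}$.

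Now suppose that $|C|>\alpha N$. Take $B'\subset B$ with $|B'|=s_0$. We can greedily choose $C'\subset C$ with $t=\lceil\alpha N/s_0^2\rceil$ elements such that the translates $c+B'$, $c\in C'$, are pairwise disjoint. The probability that $A$ contains such a set $B'+C'$ is at most
\[
(N+1)^{s_0}\binom{N+1}{t}p^{s_0t}\le(N+1)^{s_0}\big(3s_0^2\alpha^{-1}e^{-100/\kappa}\big)^t\le(N+1)^{s_0}e^{-t}.
\]
Since $t\gg\kappa^6N$ and $s_0\ll(\log N)^2$, the claim follows.
\end{proof}

\begin{lemma}\label{crude}
Let $B=\{0=b_1<\dots<b_s\}\subset[0,N]$ with $s\ge2$.
\begin{enumerate}
\item If $B\mid A$, then none of the events $E_x=F_x\cap\{x\in X\}$, $x\in[0,N]$, occurs. The probability that $B\mid A$ is at most $\exp(-pN\Pp(F_0)/s^4)$.
\item For each $i\in[1,s-1]$, this probability is at most $\exp\big(-p(b_{i+1}-b_i)\pi^{\min(i,s-i)}/s^4\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $A=B+C$ and $x=b+c\in A$, then $x+D_b\subset c+B\subset X$, whence $E_x$ does not occur. The event $E_x$ is determined by $X\cap(x+B-B)$, and $x+B-B$ meets at most $s^4$ translates of $B-B$. Thus any $n$ of the events $E_x$ include at least $n/s^4$ mutually independent ones.

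2. If $A=B+C$, then $C\subset[0,N-b_s]$. An element $x\in A$ with $b_i\le x<b_{i+1}$ is therefore of the form $b_j+c$ with $j\le i$. So it cannot happen that $x\in X$ and all the sets $x+D_{b_j}$ with $j\le i$ are hit. This event has probability at least $p\pi^i$, and we argue as in 1. Similarly, an element $x\in A$ with $b_i<x-(N-b_s)\le b_{i+1}$ is of the form $b_j+c$ with $j>i$, which gives the bound with $\pi^{s-i}$.
\end{proof}

The loss of a factor $s^4$ in the first item is too large for our purpose. Suppose that $q\to0$. We call a finite set $B$ with $|B|\ge2$ {\it efficient} if $\Pp(F_0(B))\le q^{-12}\rho$. We show that the uncovered points of an efficient set do not cluster.

\begin{proposition}\label{cluster}
Suppose that $q\to0$, and let $B$ be efficient with $|B|=s$. Then $\Pp(F_x\cap F_y)\le e^{-\sqrt s}\,\Pp(F_0)$ for all $x\ne y$.
\end{proposition}

\begin{proof}
By \eqref{harris} and Lemma \ref{opt}, we have $qs\to\log2$ and $\pi\to1/2$, uniformly in $B$. For $U\subset B$ and $d\in\Z$, let
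\[
W(U)=\pi^{-|U|}\,\Pp(D_b\text{ is hit for all }b\in U),\qquad r_U(d)=|\{b\in U\colon d\in D_b\}|.
\]
Harris' inequality shows that $W(U)\ge1$ and that $W(U\cup U')\ge W(U)W(U')$ for disjoint $U,U'$. By Lemma \ref{opt}.1, it follows that $W(U)\le W(B)\le s^{13}$. We continue with three assertions.

\begin{enumerate}
\item[{\bf A1.}] We have $r_B(d)\le R:=24\log s$ for all $d$. In particular, distinct translates of $B$ have at most $R$ common points.
\item[{\bf A2.}] If $U\subset B$ and $|U|\le s^{1/3}$, then $W(U)\ge1+\frac q5\sum_{d\colon r_U(d)\ge2}(1.9^{r_U(d)}-1)$.
\item[{\bf A3.}] There is $B_1\subset B$ with $|B\setminus B_1|\le13s^{0.9}\log s$ and $\sum_{d\colon r_{B_1}(d)\ge2}3^{r_{B_1}(d)}\le s^{1.98}$.
\end{enumerate}

{\it Proof of {\bf A1}.} Let $U=\{b\in B\colon d\in D_b\}$. A hole at $d$ hits all $D_b$ with $b\in U$, whence $q\cdot1.9^{|U|}\le W(U)\le s^{13}$. Thus $1.9^{|U|}\le s^{15}$.

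\smallskip
{\it Proof of {\bf A2}.} Let $T=\{d\colon r_U(d)\ge2\}$, $e_b=|D_b\cap T|$, and
\[
\sigma_1=q\sum_{b\in U}e_b=q\sum_{d\in T}r_U(d),\qquad\sigma_2=q\sum_{d\in T}(1.9^{r_U(d)}-1).
\]
By {\bf A1}, $\sigma_1\le q|U|^2R=o(1)$. Since $1.9^r-1\ge1.3r$ for $r\ge2$, we have $\sigma_2\ge1.3\sigma_1$. The sets $D_b\setminus T$, $b\in U$, are pairwise disjoint, and they are hit with probabilities
\[
\pi_b=1-(1-\pi)p^{-e_b}=\pi\big(1-(1+o(1))qe_b\big)\le1/1.9.
\]
Given the holes in $T$, the probability that all $D_b$ with $b\in U$ are hit is at least $\prod_{b\in U}\pi_b$. If $d$ is the only hole in $T$, which happens with probability $qp^{|T|-1}=(1-o(1))q$, then it is at least $1.9^{r_U(d)}\prod_{b\in U}\pi_b$. Since $1-1/1.3>1/5$, we obtain
\[
W(U)\ge\big(1-(1+o(1))\sigma_1\big)\big(1+(1-o(1))\sigma_2\big)\ge1+\sigma_2/5.
\]

\smallskip
{\it Proof of {\bf A3}.} Take a maximal family of pairwise disjoint nonempty sets $U\subset B$ with $W(U)\ge\exp(|U|s^{-0.9})$, and let $B_1$ be the complement of its union in $B$. Then $\exp(|B\setminus B_1|s^{-0.9})\le W(B)\le s^{13}$, which is the first claim. If $U\subset B_1$ and $|U|\le s^{1/3}$, then $W(U)\le1+2|U|s^{-0.9}$ by maximality, and {\bf A2} gives
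\begin{equation}\label{poor}
\sum_{d\colon r_U(d)\ge2}(1.9^{r_U(d)}-1)\le15|U|s^{0.1}.
\end{equation}
Let $T_1=\{d\colon r_{B_1}(d)\ge2\}$. For $d\in T_1$, we apply \eqref{poor} to $U=\{b\in B_1\colon d\in D_b\}$, which has at most $R$ elements. This gives $3^{r_{B_1}(d)}\le(1+15Rs^{0.1})^2\le s^{0.21}$. Next we average \eqref{poor} over all $U\subset B_1$ of cardinality $u=\lfloor s^{1/3}\rfloor$. Each $d\in T_1$ satisfies $r_U(d)\ge2$ for a proportion at least $u(u-1)/s^2$ of them. Hence $|T_1|\le15s^{2.1}/(u-1)\le s^{1.77}$, and {\bf A3} follows.

\smallskip
We now apply Lemma \ref{cond} to the sets $P_b=x+D_b$ with $b\in B_1$, so that $\deg(z)=r_{B_1}(z-x)$, and to some of the sets $Q_b=y+D_b$ with $b\in B$. Every integer lies in at most $R$ of the $Q_b$. By {\bf A3}, all but $Rs^{0.98}$ elements $b\in B$ therefore satisfy
\[
\sum_{z\in Q_b}3^{\deg(z)}\le3s+\sum_{z\in Q_b,\ \deg(z)\ge2}3^{\deg(z)}\le4s.
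\]
Moreover, all but $R$ elements $b\in B$ satisfy $y-b\notin x-B$, and then $Q_b$ meets each $P_{b'}$ in at most $R$ points. Let $J$ consist of $\lfloor s/(10R)\rfloor$ elements with both properties, and let $Y=\bigcup_{b\in J}Q_b$. Then $|P_b\cap Y|\le s/10$, whence $1-p^{|P_b\setminus Y|}\ge1-2^{-0.9}-o(1)>1/3$. Thus Lemma \ref{cond} applies with $\Lambda=w=3$. All $P_b$ are hit with probability $\pi^{|B_1|}W(B_1)\le\pi^{-|B\setminus B_1|}\Pp(F_0)$, and we conclude that
\[
\frac{\Pp(F_x\cap F_y)}{\Pp(F_0)}\le\pi^{-|B\setminus B_1|}(1-e^{-3})^{|J|/R}\le\exp\Big(O(s^{0.9}\log s)-\Omega\Big(\frac{s}{\log^2s}\Big)\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
In the second case, we have $q\ge1/(10\log N)$ and $q^6N/\mu\to\infty$. So in both cases Lemma \ref{large} shows that it suffices to sum the probabilities of $B\mid A$ over the sets $B\subset[0,N]$ with $\min B=0$ and $2\le|B|\le s_0$. There are at most $(N+1)^{s_0}$ of them.

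1. Here $s_0=O(1)$ and $\Pp(F_0)\ge q^{s_0}\gg1$, so Lemma \ref{crude}.1 gives the claim.

2. By Lemma \ref{crude}.1, the sets that are not efficient contribute at most
\[
\exp\big(O(q^{-2}\log N)-\Omega(q^{-4}\mu)\big)\le e^{-2\mu}.
\]
Let $B$ be efficient. Then $s=|B|\sim(\log2)/q$, and $\mu\ge1$ implies that $s\le(1+o(1))\log N/\log2$. We apply Lemma \ref{tools}.3 to the events $E_x$, $x\in[0,N]$. Here $\vartheta\le s^4q^{-12}\rho=o(1)$. By Proposition \ref{cluster}, \eqref{harris}, and Lemma \ref{opt}.1, the probability that $B\mid A$ is at most
\begin{equation}\label{single}
\exp\big(-(N+1)\Pp(F_0)(p-2s^4e^{-\sqrt s})\big)\le\exp(-(1-o(1))\mu).
\end{equation}
There are at most $\exp(O(\log^2N))$ efficient sets $B\subset[0,N]$, so we are done if $\mu>(\log N)^{5/2}$.

Suppose that $\mu\le(\log N)^{5/2}$. By Lemma \ref{crude}.2, the efficient sets with $b_{i+1}-b_i\ge(\log N)^7\pi^{-\min(i,s-i)}$ for some $i$ contribute at most $\exp(-\Omega(\log^3N))\le e^{-2\mu}$. For each of the $O(\log N)$ possible values of $s$, the number of remaining sets is at most
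\[
\prod_{i=1}^{s-1}(\log N)^7\pi^{-\min(i,s-i)}\le(\log N)^{7s}\pi^{-s^2/4}\le\exp((1+o(1))\mu_0).
\]
Together with \eqref{single}, this completes the proof.
\end{proof}

\section{Lower bounds for the density of sumsets}\label{sec5}

Being a sumset is not a monotone property, so we replace it by a stronger one which is. Fix $f\in\N$ such that $S$ contains all integers $x\ge f$. Let $\mathcal M$ be the event that there is a set $B$, with $\min B=0$ and $2\le|B|\le N/3$, such that
\begin{equation}\label{cover}
\text{for every $x\in[0,N]$ there is $b\in B$ with $x+D_b\subset X\cap[f,N]$.}
\end{equation}
This event is increasing and is determined by $X\cap[f,N]$. Suppose that it holds, and let $X\cap[f,N]\subset A\subset[0,N]$ with $|A|>N/3$. Then $A=B+C$, where $C=\{c\colon c+B\subset A\}$, and $|C|\ge2$ because $|A|>|B|$. Thus $A\in\Dec(N)$.

\begin{theorem}\label{lower}
Suppose that $q\to0$ and $q\ge1/N$, and let $\varepsilon\in(0,1/2)$.
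\begin{enumerate}
\item If $\mu\le(1-\varepsilon)\mu_0$, then $1-\Pp(\mathcal M)\le\exp(-\Omega(\log^2(1/q)))$.
\item If $\mu\ge\mu_0$, then $\Pp(\mathcal M)\ge\exp(-\mu+\mu_0-o(\mu))$.
\end{enumerate}
\end{theorem}

For $L\in[f,N/12]$, let $V_L$ be the event that there is no hole in the {\it window}
\[
[L,6L-1]\cup[N-6L+1,N-L].
\]
The windows of distinct powers of $6$ are disjoint. We denote by $\Pp_L$ the probability conditioned on $V_L$, which is again a product measure. We need two constructions, one for use far from the threshold and one for use near it.

\begin{lemma}\label{window}
Let $L\in[f,N/12]$, let $K\subset[L,2L-1]$ be a nonempty Sidon set, and let $B=\{0\}\cup K\cup\{3L\}$. Then the sets $D_b$, $b\in K$, are pairwise disjoint. If $V_L$ holds and, for every $x\in[3L,N-3L]$, one of the sets $x+D_b$ with $b\in K$ is not hit, then $\mathcal M$ holds.
\end{lemma}

\begin{proof}
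For $b\in K$, the set $D_b$ consists of $-b\le-L$, of $3L-b>L$, and of differences of $K$, which have absolute value less than $L$. This gives the disjointness. If $0\le x<3L$, then $x+D_0$ lies in the window, and if $N-3L<x\le N$, then so does $x+D_{3L}$. For all other $x\in[0,N]$ and all $b\in K$, we have $x+D_b\subset[L,N-L]$. Hence \eqref{cover} holds.
\end{proof}

\begin{proposition}\label{second}
Suppose that $q\to0$ and $\mu\ge\mu_0/2$. Let $\eta\in(0,1/4)$ be fixed, $L\in[q^{-1/8},q^{-1/4}]$, and $\zeta=\exp(-q^{-1/40})$. Then
\[
\Pp_L(\mathcal M)\ge\frac{1-\zeta}{1+\zeta+\exp(\mu-(1-3\eta)\mu_0+o(\mu))}\,.
\]
\end{proposition}

\begin{proof}
We set $s=\lceil\log2/\log(1/p)\rceil$, $t=\lfloor q^{-1/30}\rfloor$, and $M=\lfloor2^{s/2}\rfloor$. Then $\pi\le1/2$, $\pi^s\sim\rho$, and $2^s\asymp N/\mu$. In particular, $M\le\sqrt N$ and $1/q\ll\log N$.

\smallskip
(i) {\it The candidates.} Split a Sidon set in $[L,2L-1]$ with $2t-2$ elements into sets $K$ and $K'$ of equal size. The positive differences of $\{0\}\cup K$ and of $\{0\}\cup K'$ are all distinct. Consider the sets $B=\{0=b_1<\dots<b_s\}$ with
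\[
\{b_2,\dots,b_t\}=K,\qquad b_s-\{b_{s-t+1},\dots,b_{s-1}\}=K',
\]
whose gaps $g_i=b_{i+1}-b_i$ satisfy
\[
g_i\in[\ell_i+1,2\ell_i],\quad\text{where }\ell_i=\lceil2^{(1-\eta)\min(i,s-i)}\rceil,\quad\text{for all }i\in[t,s-t].
\]
We call these gaps free. Note that $b_s=o(M)$. Let $\mathcal B$ be the family of Sidon sets of this form. If $B$ is not a Sidon set, then two disjoint nonempty blocks of consecutive gaps have the same sum. By the choice of $K$ and $K'$, one of the blocks contains a free gap. So this happens for a proportion at most $s^4/\ell_t=o(1)$ of all choices, whence
\begin{equation}\label{size}
|\mathcal B|\ge\frac12\prod_{i=t}^{s-t}\ell_i\ge2^{(1-\eta-o(1))s^2/4}.
\end{equation}

\smallskip
(ii) {\it The first moment.} Let $I=[3M,N-3M]$. For $B\in\mathcal B$, we consider three increasing events.
\begin{itemize}
\item $G_B$: there is no hole in $Y_B=([0,3L-1]+D_0)\cup([N-3L+1,N]+D_{b_s})$.
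\item $Z_B$: none of the events $F_x(B)$ with $x\in I$ occurs.
\item $T_B$: for every $x\in[3L,N-3L]\setminus I$, some $x+D_b$ is contained in $X\cap[L,N-L]$.
\end{itemize}
Together they imply \eqref{cover}. The events $Z_B$ are determined by $X\cap[2M,N-2M]$, so they are jointly independent of $V_L$ and of the events $G_B$.

Let $3L\le x<3M$ and $i=|B\cap[0,x-L]|\ge t$. The sets $x+D_{b_j}$ with $j\le i$ are pairwise disjoint subsets of $[L,N-L]$, so all of them are hit with $\Pp_L$-probability at most $2^{-i}$. A given value $i<s$ occurs for at most $g_i\le4\cdot2^{(1-\eta)i}$ points $x$, and $i=s$ occurs for at most $3M$ points. The right end is symmetric. Hence $1-\Pp_L(T_B)\le O(2^{-\eta t}+2^{-s/2})\le\zeta$. By Harris' inequality, the random variable
\[
\xi=\frac1{|\mathcal B|}\sum_{B\in\mathcal B}\frac{\mathbf 1_{G_B\cap Z_B\cap T_B}}{\Pp_L(G_B\cap Z_B)}
\]
has expectation $\mathbb E_L\xi\ge1-\zeta$. By the Cauchy--Schwarz inequality, $\Pp_L(\mathcal M)\ge(\mathbb E_L\xi)^2/\mathbb E_L\xi^2$. In fact the same estimate gives $\mathbb E_L\xi\ge1-\zeta/2$, so it remains to show that
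\begin{equation}\label{goal}
\mathbb E_L\xi^2\le1+\zeta+\exp(\mu-(1-3\eta)\mu_0+o(\mu)).
\end{equation}

\smallskip
(iii) {\it The second moment.} The left side of \eqref{goal} is at most the average of $\gamma\sigma$ over all $(B,B')\in\mathcal B^2$, where
\[
\gamma=\frac{\Pp_L(G_B\cap G_{B'})}{\Pp_L(G_B)\Pp_L(G_{B'})}\,,\qquad\sigma=\frac{\Pp(Z_B\cap Z_{B'})}{\Pp(Z_B)\Pp(Z_{B'})}\,.
\]
Harris' inequality gives $\Pp(Z_B)\ge(1-\pi^s)^{|I|}$. Thus every pair satisfies
\begin{equation}\label{trivial}
\gamma\sigma\le p^{-6Ls}(1-\pi^s)^{-N}=e^{\mu+o(\mu)}.
\end{equation}
This proves \eqref{goal} if $\mu>(\log N)^3$. From now on, let $\mu\le(\log N)^3$. Then $s\sim\log N/\log2$, whence $2^{s^2/4}=e^{(1+o(1))\mu_0}$.

We say that $B$ and $B'$ are {\it close} if $|B\cap(B'+d)|\ge(1-\eta)s$ for some $d\in\Z$. At most $2^s(2M+1)(M+2)^{\eta s}=2^{\eta s^2/2+O(s)}$ sets $B'$ are close to a given $B$. By \eqref{size} and \eqref{trivial}, the close pairs contribute at most the last term of \eqref{goal}. So \eqref{goal} follows from the next two assertions.

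\begin{enumerate}
\item[{\bf A1.}] The average of $\gamma$ over $\mathcal B^2$ is at most $1+2^{-t/5}$.
\item[{\bf A2.}] If $B$ and $B'$ are not close, then $\sigma\le1+O(\exp(-s^{1/5}))$.
\end{enumerate}

{\it Proof of {\bf A1}.} We have $\gamma=p^{-y}$, where $y$ is the number of points of $Y_B\cap Y_{B'}$ outside the window. Fix $B'$ and choose $B\in\mathcal B$ uniformly. Let $j$ be the largest $i>t$ such that $b_i$ is within distance $3L$ of $B'$, or $b_s-b_{s+1-i}$ is within distance $3L$ of $\max B'-B'$; let $j=0$ if there is none. The parts of $Y_B$ coming from $K$ at the left end and from $K'$ at the right end lie in the window, whence $y\le6Lj$.

For $i>t$, let $i'=\min(i-1,\lfloor s/2\rfloor)\ge i/3$. The number $b_i$ involves the free gap $g_{i'}$, and $b_s-b_{s+1-i}$ involves $g_{s-i'}$. By \eqref{size}, each takes any given value with probability at most $2/\ell_{i'}\le2\cdot2^{-i/4}$. So $j=i$ with probability $O(sL2^{-i/4})$. Since $p^{-6L}\to1$, the average of $\gamma$ is at most
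\[
1+\sum_{i>t}O(sL2^{-i/4}p^{-6Li})\le1+2^{-t/5}.
\]

{\it Proof of {\bf A2}.} Let $x,y\in I$, possibly equal. Let $P_1,\dots,P_s$ be the pairwise disjoint sets defining $F_x(B)$, and let $Q_1,\dots,Q_s$ be those defining $F_y(B')$. Then $|P_i\cap Q_j|\le(1-\eta)s$ for all $i,j$. Call $P_i$ and $Q_j$ linked if $|P_i\cap Q_j|\ge s^{2/3}$. Every set is linked to at most $s^{1/3}$ others. Hence we can greedily choose $\lfloor s^{1/4}\rfloor$ of the $Q_j$ such that no two are linked to the same $P_i$. Their union $Y$ satisfies
\[
|P_i\setminus Y|\ge s-1-(1-\eta)s-s^{11/12}\ge\eta s/2\qquad\text{for all }i.
\]
Lemma \ref{cond}, with $R=1$ and $w=\Lambda=(1-2^{-\eta/2})^{-1}$, now gives
\[
\Pp(F_x(B)\cap F_y(B'))\le\pi^s\exp(-\Omega(s^{1/4})).
\]
The members of $\mathcal B$ are efficient. By Proposition \ref{cluster}, the same bound therefore holds for $F_x(B)\cap F_y(B)$ and $F_x(B')\cap F_y(B')$ when $x\ne y$. We apply Lemma \ref{tools}.3 to the $2|I|$ events defining $Z_B\cap Z_{B'}$. Each has at most $2s^4$ neighbors, and $N\pi^s=O(s^3)$, whence
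\[
\Pp(Z_B\cap Z_{B'})\le\exp\big(-2|I|\pi^s+\exp(-s^{1/5})\big).
\]
On the other hand, $\Pp(Z_B)\Pp(Z_{B'})\ge(1-\pi^s)^{2|I|}\ge\exp(-2|I|\pi^s-O(s^32^{-s}))$. This proves {\bf A2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $L$ run through the powers of $6$ in $[q^{-1/8},q^{-1/4}]$. There are $\Theta(\log(1/q))$ of them. The events $V_L$ are independent, and each fails with probability at most $10Lq\le q^{1/2}$.

1. All $V_L$ fail with probability at most $\exp(-\Omega(\log^2(1/q)))$. So the claim holds whenever $1-\Pp_L(\mathcal M)\ll\exp(-q^{-1/40})$ for each $L$. If $\mu\ge\mu_0/2$, this follows from Proposition \ref{second} with $\eta=\varepsilon/6$. If $q\le(\log N)^{-31}$, we apply Lemma \ref{window} with $|K|=t=\lfloor q^{-1/30}\rfloor\ge2\log(N+1)$ and obtain
\[
1-\Pp_L(\mathcal M)\le(N+1)\big(q(t+1)\big)^t\le e^{-t/2}.
\]
In the remaining case, $(\log N)^{-31}<q<q_1$, where $\mu(q_1)=\mu_0/2$. Since $q_1\asymp1/\log N$, we have $\log(1/q)\asymp\log(1/q_1)$. As $\mathcal M$ is increasing, the claim for $q_1$ implies the claim for $q$.

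2. For any of the above $L$, we have $\Pp(\mathcal M)\ge\Pp_L(\mathcal M)/2$. We apply Proposition \ref{second}, in which $\eta$ is arbitrarily small.
\end{proof}

\section{On the density of atoms of given cardinality}\label{sec6}

Let $n=|S\cap[1,N]|=N-O(1)$, so that $m=n+1-k$. We first construct atoms beyond the threshold.

\begin{proposition}\label{atoms}
If $7\log N\le m=o(N)$, then $\delta_S(N,k)\ge\exp(-O(\log^2(N/m)))$.
\end{proposition}

The proof uses a sparse pattern of holes. Fix an odd integer $a\ge\max(f,3)$ and a power of two $T\ge21a$. Let $\Gamma=\{5\cdot2^j,7\cdot2^j\colon j\in\N_0\}$ and
\[
H=[1,a-1]\cup\{2,4,\dots,T\}\cup\{h,h+1\colon h\in\Gamma,\ h>T\}.
\]
Then $\N_0\setminus H\subset S$, and $|H\cap[1,y]|\le4\log y/\log2+O(1)\le6\log y$ for large $y$.

\begin{lemma}\label{rigid}
Let $U\ge T$ be an integer, and let $A\in\Dec(N)$ satisfy
\begin{equation}\label{prefix}
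[0,U]\setminus H\subset A\qquad\text{and}\qquad A\cap H\cap[1,2U]=\emptyset.
\end{equation}
Then there is $b\in[U+1,N]$ with $b+(A\cap[0,b-1])\subset A$.
\end{lemma}

\begin{proof}
Let $A=B+C$ with $0\in B\cap C$ and $|B|,|C|\ge2$. The smallest positive element of $A$ is $a$, and we may suppose that $a\in C$. Let $b$ be the smallest positive element of $B$. Then $A\cap[0,b-1]\subset C$, so it suffices to show that $b>U$. If $b\le T-a$, then $b$ is odd, whence $a+b\in A\cap H$, a contradiction.

Suppose that $T-a<b\le U$. Let $u$ be the power of two with $5u<b\le10u$, so that $u>2a$. We choose
\[
h=\begin{cases}7u&\text{if }b=13u/2,\\ 10u&\text{if }b=9u,\text{ or if }b\le7u\text{ and }b\ne13u/2,\\ 14u&\text{otherwise.}\end{cases}
\]
The only elements of $\Gamma$ in $[3u,7u-1]$ are $7u/2$ and $5u$, and $\Gamma$ contains no power of two. Thus in each case $h\in\Gamma$, $h-b\notin\Gamma$, and $a<h-b\le b-2$. In particular, $h>T$. Two consecutive integers $y,y+1\ge a$ both lie in $H$ only if $y\in\Gamma$. Hence one of $h-b$ and $h+1-b$ lies in $A\cap[0,b-1]\subset C$. It follows that $h\in A$ or $h+1\in A$, contrary to \eqref{prefix}.
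\end{proof}

\begin{proof}[Proof of Proposition \ref{atoms}]
Let $A$ be obtained from $S\cap[0,N]$ by omitting $m$ nonzero elements uniformly at random. We set $\ell=\log(N/m)$ and $U=\lfloor\min(0.6N,\ell^2N/m)\rfloor$. Condition \eqref{prefix} prescribes $j$ omitted elements, where $j\le6\log N$ and $j=O(\ell)$, and at most $U$ nonzero elements of $A$. Since $m'=m-j\ge m/7$, it holds with probability at least
\[
\Big(\frac{m}{7N}\Big)^j\Big(1-\frac U{n-m}\Big)^m\ge\exp(-O(\ell^2)).
\]
We condition on \eqref{prefix} and show that $A$ is an atom with probability $1-o(1)$. The other $m'$ omitted elements form a uniformly random subset of $[U+1,N]\setminus(H\cap[1,2U])$, a set with at least $N/3$ elements. With probability $1-o(1)$, the following two statements hold.
\begin{enumerate}
\item[(i)] We have $|A\cap[0,b-1]|\ge0.8b$ for all $b\in[U+1,N]$.
\item[(ii)] At least $m'/3$ of these $m'$ elements exceed $0.6N$.
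\end{enumerate}
Indeed, (i) fails with probability at most $\sum_{b>U}2^b(3m/N)^{b/10}=o(1)$, and (ii) follows from Chebyshev's inequality.

By (i), no $b>0.6N$ satisfies the conclusion of Lemma \ref{rigid}, because $0.8b>N-b+1$. Let $U<b\le0.6N$, so that $b>\ell^2N/m$, and reveal $A\cap[0,b-1]$. If the outcome is compatible with (i) and (ii), then at least $m'/3$ omitted elements remain to be placed. So $b+(A\cap[0,b-1])\subset A$ holds with probability at most $(1-0.8b/N)^{m'/3}\le\exp(-bm/(30N))$. The sum over all these $b$ is $O(\exp(\ell-\ell^2/30))=o(1)$, and Lemma \ref{rigid} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A_X=\{0\}\cup(X\cap S\cap[1,N])$. Conditioned on $|A_X|=k$, this set is uniformly distributed among the sets counted in the denominator of $\delta$. If $q=m/n\in(0,1)$, then $k$ is a most likely value of $|A_X|$, so $\Pp(|A_X|=k)\ge1/(n+1)$. The event $X\cap[0,N]=A_X$ is independent of $A_X$ and has probability $pq^{N-n}$. Therefore
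\begin{equation}\label{transfer}
1-\delta\le N^{O(1)}\,\Pp\big(X\cap[0,N]\in\Dec(N)\big)\qquad\text{for }q=m/n.
\end{equation}
On the other hand, $\beta(k)=\Pp(\mathcal M\mid|A_X|=k)$ does not depend on $q$, is nondecreasing in $k$, and satisfies $\beta(k)\le1-\delta$ for $k>N/3$. We also note that $\mu(m/n)\sim\mu(m/N)$ if $m\to\infty$.

1. This follows from Proposition \ref{small}, because $\binom n{k-1}=e^{O(k)}(N/k)^{k-1}$.

2. The upper bound follows from \eqref{transfer} and Theorem \ref{upper}.1. Since $\{0\}\cup[f,f+k-2]=\{0,f\}+(\{0\}\cup[f,k-2])$ is not an atom, we have $1-\delta\ge2^{-N}$.

3. Let $\mu=\mu(m/N)$. Since $\log N=o(\mu)$, \eqref{transfer} and Theorem \ref{upper}.2 give $1-\delta\le\exp(-\mu+\mu_0+o(\mu))$. For the lower bound, we take $q=m/n+(m/n)^3$, so that $\mu(q)\sim\mu$. Hoeffding's inequality gives $\Pp(|A_X|>k)\le\exp(-2n(m/n)^6)\le e^{-2\mu}$. By Theorem \ref{lower}.2, we obtain
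\[
1-\delta\ge\beta(k)\ge\Pp(\mathcal M)-e^{-2\mu}\ge\exp(-\mu+\mu_0-o(\mu)).
\]
The claim follows because $\mu\ll\mu-\mu_0$.

5. Let $A\in\Pfze(S)$ with $\max A\le N$ and $|A|=k$, and consider the set $X=A\cup(\Z\setminus[f,N])$, which has at most $m$ holes. Since $\log6<2$, more than $m$ powers of $6$ lie in $[(\log N)^4,N/12]$. So $V_L$ holds for one of them. We apply Lemma \ref{window} with $|K|=m+1$. As $m$ holes cannot hit $m+1$ disjoint sets, $\mathcal M$ holds, whence $A\in\Dec(N)$.

4. The hypothesis implies that $m\ll N/\log N$, so the lower bound is Proposition \ref{atoms}. For the upper bound, we may suppose by 5 that $m>\frac12\log N$. Let $q=m/n$, so that $\mu(q)\le(1-\varepsilon/2)\mu_0$. If the mean of a binomial distribution is an integer, then it is a median \cite{JS}. Thus $\Pp(|A_X|\le k)\ge1/2$, whence $\delta\le1-\beta(k)\le2(1-\Pp(\mathcal M))$. Now we apply Theorem \ref{lower}.1.
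\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
The function $\mu$ is increasing. If $m=N-k_\tau+O(1)$, then \eqref{mu} gives $\mu(m/N)/\mu_0\to e^{\tau_0-\tau}$. So the second statement follows from items 4 and 5 of Theorem \ref{main}.

For the first statement, it suffices to consider sequences $k=k(N)$ along which $k/N$ converges. We may suppose that $k\ge3$, because sets of cardinality two are atoms. If the limit is $0$, then item 1 gives $1-\delta\le(O(k/N))^{k/4}=o(1)$. If the limit lies strictly between $0$ and $1$, we use item 2, and if it equals $1$, we use item 3.
\end{proof}

\begin{remark}~

1. If $k\sim N$, then almost all $k$-element subsets of $S\cap[0,N]$ contain $0$. Such a set is an atom of $\Pf(S)$ if and only if it is an atom of $\Pfze(S)$. Hence, in the range $k\sim N$, Theorem \ref{threshold} also holds for $\Pf(S)$.

2. In items 2 and 4 of Theorem \ref{main}, we have determined the exponent only up to a constant factor, and the same is true for the number of elements omitted by the largest atoms. Our arguments also leave open the behavior of $\delta_S(N,k)$ when $\mu(m/N)\sim\mu_0$. This concerns $o(N/\log^2N)$ values of $k$.
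\end{remark}

\end{document}
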